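\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\atoms}{\mathbb A}
\newcommand{\field}{\mathbb F}
\DeclareMathOperator{\lin}{\mathsf{Lin}}
\DeclareMathOperator{\pos}{\mathsf{pos}}
\DeclareMathOperator{\stamp}{\mathsf{stamp}}
\DeclareMathOperator{\spl}{\mathsf{split}}
\DeclareMathOperator{\br}{\mathsf{branch}}
\DeclareMathOperator{\reg}{\mathsf{reg}}
\newcommand{\Old}{\mathsf{Old}}
\newcommand{\New}{\mathsf{New}}

\title{Oligomorphic Atoms and Equivalence of Weighted Register Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

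\begin{abstract}
Boja\'nczyk, Fijalkow, Klin and Moerman proved that equivalence of weighted orbit-finite automata is decidable over the equality atoms and the ordered atoms, and left other atoms open. We show that decidability does not extend to all effective oligomorphic atoms. There is a single such structure, the Fra\"iss\'e limit of a finitely axiomatized class, over which the problem is undecidable for every field, already with eight registers and two successors per state and letter. On the positive side, we give an algorithm that works over \emph{all} effective oligomorphic atoms, without any chain condition on vector spaces. It applies when each strongly connected component of the automaton has at most one nondeterministic register, which is either kept or overwritten.
\end{abstract}

\section{Introduction}

Equivalence of finite weighted automata over a field is decidable by an argument that goes back to Sch\"utzenberger~\cite{schutz}. The configurations reached by words of length at most $n$ span a vector space $V_n$, and the chain
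\[
V_0\subseteq V_1\subseteq V_2\subseteq\cdots
\]
stabilizes because the dimension is finite.

Boja\'nczyk, Fijalkow, Klin and Moerman~\cite{bfkm} carried this argument over to infinite alphabets. In their model, states and letters are built from an infinite structure $\atoms$ of \emph{atoms}, and are finite in number up to automorphisms of $\atoms$. The model is defined for every oligomorphic $\atoms$. Their main theorem decides equivalence, in exponential time, when $\atoms$ is $(\mathbb N,=)$ or $(\mathbb Q,<)$. They leave decidability for other atoms as an open question~\cite[Sec.~3]{bfkm}.

Later work added more structures. Ghosh and Lasota~\cite{gl} obtained decidability for ordered structures that satisfy a well-quasi-order condition. Yang, Boja\'nczyk and Klin~\cite{ybk} bounded the length of chains of equivariant subspaces for free amalgamation classes of arity two, such as graphs, and, in characteristic zero, for structures approximated by finite ones with few orbits. In all these cases there are no infinite ascending chains of equivariant subspaces. It was conjectured in~\cite[Sec.~4.4]{bfkm} that this holds for all oligomorphic atoms, which would give decidability whenever the atoms are effective.

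That route is now closed. Building on Bodirsky, Hubi\v cka and Kone\v cn\'y~\cite{bhk}, Carnevale, Feller, Karl and Pinsker~\cite{cfkp} refuted Thomas' conjecture on reducts, and their Separation Lemma yields an infinite ascending chain over the two-element field. This does not settle the equivalence problem, for which only the chains generated by automata matter.

Our contributions are the following.
\begin{enumerate}
\item We construct effective oligomorphic atoms over which equivalence is undecidable, for every field (Theorem~\ref{thm:undec}). The atoms are given by finitely many universal axioms, and no undecidable set is built into them.
\item We prove that equivalence is decidable over all effective oligomorphic atoms for a class that we call \emph{layered} automata (Theorem~\ref{thm:dec}). It contains the usual one-register automata, and all automata that are deterministic inside each strongly connected component. Allowing two successors instead of one already gives undecidability.
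\item For orbit-finitely spanned automata, the second model of~\cite{bfkm}, we obtain undecidability over atoms that are homogeneous in a finite relational signature (Theorem~\ref{thm:spanned}).
\end{enumerate}

The idea behind undecidability is that a linear combination of states can store an unbounded stack of atoms without errors, although each state holds only a few atoms. The cancellation that makes this possible, with two opposite lexicographic orders and products of bits along chains, is taken from~\cite{cfkp}. What we add is a way of producing the required vectors without guessing, one letter at a time, while keeping the atoms oligomorphic, and their use as stacks.

We do not settle equivalence of general weighted orbit-finite automata over atoms that are homogeneous in a finite relational signature. Nor do we settle it for automata with several nondeterministic registers that only copy atoms from the input. Our algorithm comes with no complexity bound.

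Section~\ref{sec:sets} fixes notation and Section~\ref{sec:aut} states the two main theorems. The atoms are constructed in Section~\ref{sec:atoms} and used in Section~\ref{sec:undec}. Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:spanned} treats orbit-finitely spanned automata.

\section{Orbit-finite sets}\label{sec:sets}

Let $\atoms$ be a countably infinite structure with automorphism group $G$. We allow function symbols, since replacing functions by their graphs does not change $G$. We always assume that $\atoms$ is \emph{oligomorphic}: each $\atoms^n$ has finitely many $G$-orbits. \emph{Equivariant} means invariant under $G$. By the Ryll-Nardzewski theorem, the equivariant subsets of $\atoms^n$ are the first-order definable ones.

An \emph{orbit-finite set} is, up to equivariant bijection, a finite disjoint union of quotients of equivariant subsets of powers $\atoms^n$ by equivariant equivalence relations. Thus all our orbit-finite sets are equivariant. They are closed under finite products and equivariant images. If $b$ belongs to an orbit-finite set, then its stabilizer $G_b$ has finitely many orbits on every orbit-finite set.

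We call $\atoms$ \emph{effective} if its elements are natural numbers, one can decide whether a given tuple satisfies a given first-order formula, and from $n$ one can compute representatives of the orbits of $\atoms^n$. Orbit-finite sets and equivariant relations are given to algorithms by first-order formulas.

Fix a field $\field$, and let $\lin Q$ be the vector space with basis $Q$. An equivariant vector space is \emph{orbit-finitely spanned} if it is spanned by finitely many orbits of vectors.

\begin{lemma}\label{lem:small}
Let $Q$ be orbit-finite and $s\in\mathbb N$. If an equivariant subspace $V\subseteq\lin Q$ is spanned by vectors with at most $s$ nonzero coefficients, then it is orbit-finitely spanned.
\end{lemma}
\begin{proof}
The subsets $S\subseteq Q$ of size at most $s$ form finitely many orbits. For one $S$ in each orbit, choose a basis of $V\cap\lin S$. The orbits of the chosen vectors span $V$.
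\end{proof}

We also need a classical separation lemma.

\begin{lemma}[Neumann~\cite{neumann}]\label{lem:neumann}
Let a group $H$ act on a set with finite subsets $A$ and $B$. If every element of $A$ has an infinite orbit, then $\rho(A)\cap B=\emptyset$ for some $\rho\in H$.
\end{lemma}

\section{Weighted orbit-finite automata}\label{sec:aut}

We use the equivariant case of the model from~\cite[Sec.~3]{bfkm}.

\begin{definition}
A \emph{weighted orbit-finite automaton} has orbit-finite sets $Q$ of states and $\Sigma$ of letters, and equivariant weight functions
\[
I:Q\to\field,\qquad \delta:Q\times\Sigma\times Q\to\field,\qquad F:Q\to\field .
\]
A \emph{successor} of $q$ on $\sigma$ is a state $q'$ with $\delta(q,\sigma,q')\neq0$. The automaton must be \emph{non-guessing}: $I$ is nonzero on finitely many states, and each state has finitely many successors on each letter.
\end{definition}

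Words act linearly on $\lin Q$ by $q\sigma=\sum_{q'}\delta(q,\sigma,q')\,q'$. The \emph{configuration} of a word $w$ is the vector $Iw$, and its \emph{output} is $F(Iw)$. Two automata are \emph{equivalent} if they have the same outputs.

As in~\cite{bfkm}, a \emph{weighted $k$-register automaton} is one whose alphabet consists of finitely many copies of $\atoms$, and whose states are finitely many copies of $(\atoms+\{\bot\})^k$. Such an automaton may store an atom that is definable from its state and the input letter. Our first main result uses this.

\begin{theorem}\label{thm:undec}
There is an effective oligomorphic structure $\atoms$ such that, for every field, equivalence of weighted orbit-finite automata over $\atoms$ is undecidable. It is already undecidable whether all outputs are zero, for weighted $8$-register automata with weights in $\{-1,0,1\}$, outputs in $\{0,1\}$, and at most two successors for each state and letter.
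\end{theorem}

An algorithm for all effective atoms must therefore restrict the automata.

\begin{definition}
An automaton is \emph{narrow} if its states form an equivariant subset of $C\times P\times J$, where $C$ and $P$ are orbit-finite and $J$ is a finite set without atoms, and the following holds. There are equivariant functions that assign to $(c,\sigma)\in C\times\Sigma$ an element $c\sigma\in C$ and a finite set $S(c,\sigma)\subseteq P$, such that every successor of $(c,a,i)$ on $\sigma$ has the form
\[
(c\sigma,b,j)\qquad\text{with}\quad b\in\{a\}\cup S(c,\sigma).
\]
An automaton is \emph{layered} if its states can be partitioned into equivariant sets $Q_1,\dots,Q_m$, so that no transition of nonzero weight decreases the index, and the restriction to each $Q_i$ is narrow.
\end{definition}

We call $c$ the \emph{control} and $a$ the \emph{register}. The control is deterministic and may hold any fixed number of atoms. The register is either kept or overwritten.

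\begin{example}
A one-register automaton that either keeps its atom or replaces it by the input atom is narrow. If the atoms form a graph, such an automaton can count the subsequences of its input that are walks.

An automaton with at most one successor for each state and letter is also narrow: take $P$ and $J$ to be singletons, and let $C$ consist of the states and a sink. Hence automata that branch only when moving to a later layer are layered, with any number of registers. They can count the distinct atoms in a word, or the subsequences of length $k$ that lie in a given orbit.
\end{example}

\begin{theorem}\label{thm:dec}
For all effective oligomorphic atoms and every computable field, equivalence of layered weighted orbit-finite automata is decidable.
\end{theorem}

The two theorems are close to each other. The automata built for Theorem~\ref{thm:undec} would be narrow if the set $S(c,\sigma)$ were allowed to depend also on the old value $a$.

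Both proofs concern \emph{zeroness}, the question whether all outputs are zero. Zeroness is a special case of equivalence. Conversely, two automata are equivalent exactly when their disjoint union, with the final weights of one of them negated, is zero. This construction preserves being layered.

\section{The branching atoms}\label{sec:atoms}

Let $L$ be a linear order. Its elements are called \emph{levels}, and elements of $L^2$ are called \emph{positions}. Following~\cite{cfkp}, we order positions in two ways:
\begin{align*}
(p,q)<_+(p',q')&\quad\text{if } p<p', \text{ or } p=p' \text{ and } q<q',\\
(p,q)<_-(p',q')&\quad\text{if } p<p', \text{ or } p=p' \text{ and } q>q'.
\end{align*}
In both orders, $\infty$ is greater than all positions.

\begin{definition}\label{def:system}
A \emph{branching system} consists of disjoint sets $L$, $K$, $X_+$, $X_-$ with the following structure.
\begin{enumerate}
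\item The set $L$ of levels and the set $K$ of \emph{keys} are linearly ordered. Each key $\kappa$ has a position $\pos(\kappa)$.
\item Elements of $X_\varepsilon$ are \emph{points} of sign $\varepsilon$. Each point $x$ has a key $\stamp(x)$, and a bit $x[d]\in\{0,1\}$ for every position $d$.
\item For $x,x'\in X_\varepsilon$, either all their bits agree and $\spl(x,x')=\infty$, or there is a $<_\varepsilon$-least position $\spl(x,x')$ where they differ.
\item For every point $x$ and key $\kappa>\stamp(x)$ there is a designated point $x'=\br(x,\kappa)$ of the same sign, with
\[
\stamp(x')=\kappa\qquad\text{and}\qquad\spl(x,x')=\pos(\kappa).
\]
\end{enumerate}
\end{definition}

Distinct points may have identical bits. We view a system as a structure in a finite signature. The relations are the four sorts, the two orders, and the ternary relation $x[p,q]=1$. The functions are $\stamp$, $\br$, and the coordinates of $\pos$ and $\spl$. Where a function is undefined or has value $\infty$, it returns its first argument. Definition~\ref{def:system} is then a finite list of universal axioms, so systems are closed under substructures. Note that embeddings preserve $\spl$.

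Stamps limit how often $\br$ can be iterated, which gives the following bound.

\begin{lemma}\label{lem:locfin}
A system generated by $n$ elements has size $2^{O(n)}$.
\end{lemma}
\begin{proof}
Every key is a generator or the stamp of a generator, so there are at most $n$ keys. Every point arises from a generator by branching along an increasing sequence of keys, so there are at most $n2^n$ points. Every level is a generator, a coordinate of the position of a key, or a coordinate of the split of two points.
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that a finite structure satisfies Definition~\ref{def:system}, except that some values of $\br$ are missing. Then it extends to a finite system with the same levels and keys.
\end{lemma}
\begin{proof}
Process the keys $\kappa$ in increasing order. Whenever $\stamp(x)<\kappa$ and $\br(x,\kappa)$ is missing, let it be a new point with stamp $\kappa$ and the sign of $x$, whose bits differ from those of $x$ exactly at $\pos(\kappa)$. The new point needs branches only for larger keys.
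\end{proof}

\begin{lemma}\label{lem:amalg}
Finite systems have the amalgamation property.
\end{lemma}
\begin{proof}
Let $B_1$ and $B_2$ be finite systems that intersect in a common subsystem $B_0$. On $B_1\cup B_2$, choose linear orders on levels and on keys that extend the given ones. Let $D_i$ be the set of positions of $B_i$, so that $D_1\cap D_2=D_0$. We must supply the missing bits without changing splits inside $B_1$ or $B_2$. The two signs are treated separately, so fix one sign and its order on positions. Write $\spl_i$ for the split in $B_i$. It satisfies
\begin{equation}\label{eq:ultra}
\spl_i(x,z)\ \geq\ \min\big(\spl_i(x,y),\spl_i(y,z)\big).
\end{equation}

A point of $B_0$ already has bits on $D_1\cup D_2$. Give it the bit $0$ elsewhere. Two points $a,a'$ of $B_0$ then agree at all positions below $\spl_0(a,a')$, because this split is the same in $B_1$ and in $B_2$.

Now let $x$ be a point of $B_i$, where $i\in\{1,2\}$, and let $d\notin D_i$. A \emph{guide} for $(x,d)$ is a point $a$ of $B_0$ with $\spl_i(x,a)>d$. By~\eqref{eq:ultra}, any two guides split above $d$, so they have the same bit at $d$. Let $x[d]$ be that bit, or $0$ if there is no guide. A point of $B_0$ is its own guide, so this agrees with the previous paragraph.

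Suppose that $x,x'\in B_i$, $d\notin D_i$ and $d<\spl_i(x,x')$. By~\eqref{eq:ultra}, the pairs $(x,d)$ and $(x',d)$ have the same guides, so $x[d]=x'[d]$. Hence splits inside $B_i$ are unchanged. All other splits are determined by the bits. The two given functions $\br$ agree on their common domain, which lies in $B_0$, and Lemma~\ref{lem:complete} finishes the construction.
\end{proof}

Taking $B_0$ empty gives joint embedding. We now apply Fra\"iss\'e's theorem~\cite[Thms.~7.1.2 and 7.4.1]{hodges}: in a finite signature, a uniformly locally finite class of finite structures with the hereditary, joint embedding and amalgamation properties has an oligomorphic countable limit. The finitely generated substructures of the limit are, up to isomorphism, the members of the class, and isomorphisms between them extend to automorphisms.

The \emph{branching atoms} are the limit of the finite branching systems. They form a branching system themselves, because the axioms are universal.

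\begin{lemma}\label{lem:effective}
The branching atoms are oligomorphic and effective.
\end{lemma}
\begin{proof}
Only effectiveness remains. The limit is the union of a chain of finite systems, obtained by meeting the extension requirements one by one through amalgamation. This chain is computable. Orbits of $n$-tuples correspond to isomorphism types of systems with $n$ marked generators. By Lemma~\ref{lem:locfin} these types can be listed, the type of a given tuple can be computed, and a tuple of each type can be found by search. Finally, the set of orbits defined by a formula is computed by induction on the formula, with an existential quantifier handled by forgetting a generator.
\end{proof}

\section{Undecidability of equivalence}\label{sec:undec}

In this section $\atoms$ denotes the branching atoms. A \emph{chain} is a nonempty increasing sequence of levels $\bar t=(t_0<\dots<t_n)$. Its \emph{bottom} is $t_0$, its \emph{top} is $t_n$, and its \emph{height} is $n$. For a point $x$, put
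\[
x[\bar t]=\prod_{i=1}^n x[t_i,t_{i-1}]\ \in\field .
\]
The next lemma is a signed, one-step form of the Separation Lemma of~\cite{cfkp}.

\begin{lemma}\label{lem:push}
Let $q<p$ be levels, and let $x,x'\in X_+$ and $y,y'\in X_-$ satisfy $\spl(x,x')=\spl(y,y')=(p,q)$. For $b\in\{0,1\}$, let $x^b\in\{x,x'\}$ and $y^b\in\{y,y'\}$ be the points with bit $b$ at $(p,q)$. Then for every chain $\bar s$ with top $r<p$,
\[
\big(x^1[\bar sp]-x^0[\bar sp]\big)\big(y^1[\bar sp]-y^0[\bar sp]\big)=
\begin{cases}x[\bar s]\,y[\bar s]&\text{if } r=q,\\ 0&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
The positions used by $\bar s$ have first coordinate below $p$, so they precede $(p,q)$ in both orders. Hence the left side equals
\[
x[\bar s]\,y[\bar s]\,\big(x^1[p,r]-x^0[p,r]\big)\big(y^1[p,r]-y^0[p,r]\big).
\]
If $r<q$, then $(p,r)<_+(p,q)$ and the first difference is $0$. If $r>q$, then $(p,r)<_-(p,q)$ and the second difference is $0$. If $r=q$, both differences are $1$.
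\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Consider a deterministic two-counter machine. Each non-halting instruction either increments a counter, or tests a counter for zero and decrements it if it is nonzero. It is undecidable whether such a machine, started with both counters zero, halts with both counters zero~\cite{minsky}.

\smallskip\noindent\emph{The automaton.}
The alphabet is $\atoms$. The finite control holds the current instruction. There are eight registers:
\[
\underbrace{o,\ p_1,\ p_2}_{\text{levels}}\qquad
\underbrace{\kappa}_{\text{a key}}\qquad
\underbrace{x_1,\ x_2}_{\text{in }X_+}\qquad
\underbrace{y_1,\ y_2}_{\text{in }X_-}.
\]
The transitions listed below have weight $1$ unless stated otherwise, and all others have weight $0$.

There is one initial state, with weight $1$ and empty registers. The automaton first reads a level $o$, points $x\in X_+$ and $y\in X_-$, and a key $\kappa\geq\stamp(x),\stamp(y)$. It sets $p_1=p_2=o$, $x_1=x_2=x$ and $y_1=y_2=y$. It then follows the instructions, treating counter $i$ as follows.
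\begin{itemize}
\item \emph{Increment.} Read a key $\kappa'>\kappa$ whose position is $(p,p_i)$ for some $p>p_i$, and set $\kappa:=\kappa'$ and $p_i:=p$. Replace $x_i$ by either $x_i$ or $\br(x_i,\kappa)$, with weight $1$ if the chosen point has bit $1$ at $\pos(\kappa)$, and $-1$ otherwise. Then read an arbitrary letter and do the same with $y_i$.
\item \emph{Test, when $p_i=o$.} Read an arbitrary letter and take the zero branch.
\item \emph{Test, when $p_i\neq o$.} Read a level $q$ with $o\leq q<p_i$. With weight $x_i[p_i,q]\,y_i[p_i,q]$, set $p_i:=q$ and take the decrement branch.
\end{itemize}
The final weight is $1$ if the instruction is halting and $p_1=p_2=o$, and $0$ otherwise. The stamps of the stored points never exceed $\kappa$, and each increment increases $\kappa$, so the required branches are defined. The automaton is equivariant, has at most two successors for each state and letter, and is computable from the machine.

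\smallskip\noindent\emph{The invariant.}
After initialization, the instruction and the registers $o,p_1,p_2,\kappa$ evolve deterministically, without regard to the points. Call a word \emph{well-formed} if it consists of an initialization followed by complete instructions, and its letters satisfy the conditions above. All other words have output $0$.

We associate two chains, called \emph{stacks}, with a well-formed word. Both start as $(o)$. An increment appends $p$ to stack $i$. A decrement removes the top of stack $i$, and is \emph{honest} if the level $q$ that was read is the new top. A word is honest if all its decrements are; stacks are defined only for honest words. In an honest word, stack $i$ has top $p_i$, so $p_i=o$ exactly when its height is $0$. An honest word therefore follows the true computation of the machine, with the heights as counter values.

The configuration of a well-formed word $w$ can be seen as a linear combination $v$ of quadruples of points. For chains $\bar t_1,\bar t_2$ with bottom $o$ and tops $p_1,p_2$, define
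\[
\Phi_w(\bar t_1,\bar t_2)=\sum_{x_1,y_1,x_2,y_2} v(x_1,y_1,x_2,y_2)\;x_1[\bar t_1]\,y_1[\bar t_1]\,x_2[\bar t_2]\,y_2[\bar t_2].
\]
We claim that
\begin{equation}\label{eq:inv}
\Phi_w(\bar t_1,\bar t_2)=\begin{cases}1&\text{if $w$ is honest and has stacks $\bar t_1,\bar t_2$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
After initialization, $v$ is a single quadruple and both chains must be $(o)$, so~\eqref{eq:inv} holds. Let $w'$ extend $w$ by one instruction, say on counter $1$. A zero branch changes nothing.

Suppose that an increment changes $p_1$ from $q$ to $p$. Since $p>o$, every chain from $o$ to $p$ has the form $\bar sp$. By Lemma~\ref{lem:push} and linearity, $\Phi_{w'}(\bar sp,\bar t_2)$ equals $\Phi_w(\bar s,\bar t_2)$ if $\bar s$ has top $q$, and $0$ otherwise. This gives~\eqref{eq:inv} for $w'$.

Suppose that a decrement changes $p_1$ from $p$ to $q$. For every chain $\bar s$ from $o$ to $q$ we have $x[\bar s]\,x[p,q]=x[\bar sp]$, and so $\Phi_{w'}(\bar s,\bar t_2)=\Phi_w(\bar sp,\bar t_2)$. Moreover, $w'$ is honest with stacks $\bar s,\bar t_2$ exactly when $w$ is honest with stacks $\bar sp,\bar t_2$. This proves~\eqref{eq:inv}.

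\smallskip\noindent\emph{Conclusion.}
When $p_1=p_2=o$, the value $\Phi_w((o),(o))$ is the sum of the coefficients of $v$. By~\eqref{eq:inv}, the output is thus $1$ on honest words that reach a halting instruction with both heights $0$, and $0$ on all other words.

If such a word exists, the machine halts with both counters zero. Conversely, suppose that it does. Take levels $t_0<\dots<t_n$, where $n$ is the largest counter value in the computation. Take keys $\kappa_0<\kappa_1<\cdots$, where $\kappa_0$ has any position, and $\kappa_j$ has position $(t_{h+1},t_h)$ if the $j$-th increment raises a counter from $h$ to $h+1$. Add one point of each sign, with stamp $\kappa_0$ and all bits $0$. By Lemma~\ref{lem:complete} this extends to a finite system, which embeds in $\atoms$. Its image supplies the letters of an honest word with output $1$.
\end{proof}

\begin{corollary}
Over the branching atoms, it is undecidable whether two non-guessing nondeterministic register automata have the same number of accepting runs on every word.
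\end{corollary}
\begin{proof}
Take $\field=\mathbb Q$ above, and record the sign of a run in the finite control. Let one automaton accept the runs of weight $1$, and the other the runs of weight $-1$.
\end{proof}

\section{The equivalence algorithm}\label{sec:alg}

We return to arbitrary oligomorphic atoms and prove Theorem~\ref{thm:dec}. For an automaton and $x\in\lin Q$, let $V_n(x)$ be the span of the vectors $\pi(x)w$ with $\pi\in G$ and $|w|\leq n$. This space is equivariant and orbit-finitely spanned. The union $\langle x\rangle$ of all $V_n(x)$ is the least equivariant subspace that contains $x$ and is closed under letters.

Call the automaton \emph{tame} if $\langle x\rangle$ is orbit-finitely spanned for every $x$. Equivalently, every chain $V_0(x)\subseteq V_1(x)\subseteq\cdots$ stabilizes. We show that tameness suffices for an algorithm, that it can be checked layer by layer, and that narrow automata have it.

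\begin{lemma}\label{lem:algorithm}
Over effective atoms and a computable field, zeroness of tame automata is decidable.
\end{lemma}
\begin{proof}
Configurations are computable: to list the successors of a state, enumerate them until the formula asserting that there is another one becomes false. Since $I$ is equivariant, $V_n(I)$ is spanned by the configurations of words of length at most $n$.

Search for a number $n$ and finitely many words of length at most $n$ whose configurations span a space containing the configurations of representatives of all orbits of $\Sigma^{n+1}$. By tameness the search succeeds. Then $V_{n+1}(I)=V_n(I)$ by equivariance, so $V_n(I)$ contains all configurations. It remains to evaluate the automaton on representatives of the orbits of words of length at most $n$.
\end{proof}

\begin{lemma}\label{lem:layers}
Let $Q$ be the disjoint union of equivariant sets $Q_1$ and $Q_2$, with no transition of nonzero weight from $Q_2$ to $Q_1$. If the restrictions to $Q_1$ and $Q_2$ are tame, then so is the automaton.
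\end{lemma}
\begin{proof}
Fix $x$. The projection onto $\lin Q_1$ is equivariant and commutes with letters, so $V_n(x)$ and $V_{n+1}(x)$ have the same projection for some $n$. Let the orbits of $y_1,\dots,y_m$ span $V_{n+1}(x)$, and write $y_i=y_i'+z_i$ with $y_i'\in V_n(x)$ and $z_i\in\lin Q_2$. The space
\[
V_n(x)+\langle z_1\rangle+\dots+\langle z_m\rangle
\]
is orbit-finitely spanned and lies between $V_{n+1}(x)$ and $\langle x\rangle$. It is therefore closed under letters, and equal to $\langle x\rangle$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:narrow}
Every narrow automaton is tame.
\end{lemma}
\begin{proof}
By adding states without transitions, assume that $Q=C\times P\times J$. A vector $x$ is \emph{at $c$} if all its states have control $c$, and \emph{pure} if it is at some $c$. For such a vector, let $x(a)\in\field^J$ be the row of coefficients with register value $a$, and let $\reg(x)=\{a:x(a)\neq0\}$. The \emph{size} of $x$ is $|\reg(x)|$.

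It suffices to treat $\langle x_0\rangle$ for pure $x_0$. Indeed, suppose that a vector uses $m$ controls. Consider the narrow automaton with states $C^m\times P\times(J\times\{1,\dots,m\})$ that updates all $m$ controls, and in which $(\bar c,a,(i,h))$ simulates $(c_h,a,i)$. The linear map induced by this simulation is equivariant, commutes with letters, and sends some pure vector to the given one.

Fix a pure $x_0$, let $W=\langle x_0\rangle$, and let $W^s$ be the span of the pure vectors in $W$ of size at most $s$. Let $d\geq1$ bound the sizes of the sets $S(c,\sigma)$, let $r$ be the number of orbits of $P^2\times C^2$, and put
\[
\ell=r|J|^2+1,\qquad n=d\ell .
\]
A \emph{path} is a pair $u=(c,w)$ with $|w|\leq\ell$. It goes from $c$ to $cw$. For $x$ at $c$ we write
\[
xu\ =\ xw\ =\ \Old_u(x)+\New_u(x),
\]
where $\Old_u(x)$ is the contribution of the runs that never change the register. Thus
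\[
\Old_u(x)(a)=x(a)\,M_u(a)
\]
for a $J\times J$ matrix $M_u(a)$ that depends only on the orbit of $(u,a)$. The register values of $\New_u(x)$ lie in the union $S(u)$ of the sets $S(\cdot,\cdot)$ along the path, and $|S(u)|\leq n$.

We will cancel many register values of a large vector by subtracting its images under shorter paths. Each shorter path brings new register values of its own. To control these, we record where a vector can be moved modulo $W$.

For a vector $y$ at $c$ of size at most $n$, its \emph{locus} (at $c$) is the family
\[
\big\{\,T\subseteq P\ :\ |T|\leq n,\text{ and } y-y'\in W\text{ for some $y'$ at $c$ with }\reg(y')\subseteq T\,\big\}.
\]
The locus contains $\reg(y)$, depends equivariantly on $(c,y)$, and depends on $y$ only modulo $W$. It is a subset of a fixed orbit-finite set, invariant under the stabilizer of a tuple that lists $c$ and $\reg(y)$. There are finitely many orbits of such tuples, and each stabilizer has finitely many invariant subsets. Hence the set $Z$ of all loci is orbit-finite.

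For an element $b$ of an orbit-finite set, let $Z(b)$ be the set of loci with a finite $G_b$-orbit. This set is finite, and $Z(\pi b)=\pi Z(b)$.

\begin{claim}\label{clm:locus}
Let $u$ be a path from $c$ to $c'$, let $x\in W$ be at $c$, and let $\bar a$ list $\reg(x)$. Then the locus of $\New_u(x)$ belongs to $Z(u)\cap Z(\bar a,c')$.
\end{claim}
\begin{proof}
A subgroup of finite index in $G_u$ fixes $S(u)$ pointwise, and therefore fixes the vector $\New_u(x)$. If $\pi$ fixes $\bar a$ and $c'$, then it fixes the vector $\Old_u(x)$, so
\[
\New_u(x)-\pi(\New_u(x))=xu-\pi(xu)\in W .
\]
Hence $\pi$ fixes the locus.
\end{proof}

\begin{claim}\label{clm:shorten}
For all sufficiently large $s$, if $x\in W$ is pure of size at most $s$ and $|w|=\ell$, then $xw$ belongs to the space
\[
U=\mathrm{span}\{\,yw' : y\in W^s,\ |w'|<\ell\,\}.
\]
\end{claim}
\begin{proof}
Take $s\geq2n$. If $x$ has size at most $s-n$, then $xw\in W^s$. So assume that its size exceeds $s-n$. Below we apply the pigeonhole principle and Ramsey's theorem, with numbers of colours that are bounded independently of $s$, $x$ and $w$. We take $s$ large enough for these applications.

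Let $x$ be at $c$. For $1\leq j\leq\ell$, let $u_j$ be the path from $c$ along the first $j$ letters of $w$, and let $c_j$ be its endpoint.

\smallskip\noindent\emph{Step 1: choosing register values.}
Find a long sequence of distinct $a_0,a_1,a_2,\ldots\in\reg(x)$ such that:
\begin{enumerate}
\item[(i)] for each $j$, the set $Z(u_j)\cap Z(a_i,c,c_j)$ is the same for all $i\geq0$;
\item[(ii)] the tuples $(a_0,a_i,c,w)$, for $i\geq1$, lie in one orbit.
\end{enumerate}
Here we first secure (i), using that the sets $Z(u_j)$ have bounded size, then pick $a_0$, and then secure (ii).

By (ii), the matrix $M_j=M_{u_j}(a_i)$ does not depend on $i\geq1$. By the choice of $\ell$, there are more than $|J|^2$ indices $j$ for which the tuples $(a_0,a_1,c,c_j)$ lie in one orbit. Their matrices are linearly dependent. So for one such index $k$, and a possibly empty set $E$ of smaller such indices,
\[
M_k=\sum_{j\in E}\lambda_jM_j .
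\]

\smallskip\noindent\emph{Step 2: shorter paths with few loci.}
Put $Z_0=Z(a_0,c,c_k)$. The size of this set is bounded. For all $i\geq1$ and $j\in E$ we construct a path $v_{ij}$ of length $j$ from $c$ to $c_k$ such that
\begin{equation}\label{eq:shortcut}
M_{v_{ij}}(a_i)=M_j,\qquad\text{and the locus of }\New_{v_{ij}}(x)\text{ is in }Z_0 .
\end{equation}
By (ii) and the choice of $k$ and $E$, some automorphism $\pi$ fixes $a_0,a_i,c$ and maps $c_j$ to $c_k$. Let $u=\pi(u_j)$ and $Y=Z(a_i,c,c_k)$. Applying $\pi$ to (i) gives $Z(u)\cap Y\subseteq Z_0$.

Let $H$ be the group of automorphisms that fix $a_i,c,c_k$ and every element of $Y$. It has finite index in the stabilizer of $(a_i,c,c_k)$, so the elements of $Z(u)\setminus Y$ have infinite $H$-orbits. By Lemma~\ref{lem:neumann}, some $\rho\in H$ moves them all outside the finite set $Z(\bar a,c_k)$, where $\bar a$ lists $\reg(x)$. Put $v_{ij}=\rho(u)$. Then
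\[
Z(v_{ij})\cap Z(\bar a,c_k)\ \subseteq\ Z(u)\cap Y\ \subseteq\ Z_0 ,
\]
and the second part of~\eqref{eq:shortcut} follows from Claim~\ref{clm:locus}. The first part holds because $\rho\pi$ fixes $a_i$.

\smallskip\noindent\emph{Step 3: cancellation.}
Put $N_{ih}=\sum_{j\in E}\lambda_jM_{v_{ij}}(a_h)$, so that $N_{hh}=M_k$. Only finitely many matrices have the form $M_v(a)$. Let $t=n\ell$. By Ramsey's theorem we can pass to a subsequence, renumbered $a_1,\dots,a_{2t+1}$, such that:
\begin{enumerate}
\item[(iii)] for each $j\in E$, the locus of $\New_{v_{ij}}(x)$ does not depend on $i$;
\item[(iv)] $N_{ih}$ has one value for all $i<h$, and one value for all $i>h$.
\end{enumerate}
Consider the following vector of $W$, which is at $c_k$:
\[
y\ =\ xu_k-\sum_{i=1}^{2t+1}(-1)^{i+1}\sum_{j\in E}\lambda_j\,xv_{ij}.
\]
Splitting each term into its old and new parts gives $y=y_{\mathrm{old}}+y_{\mathrm{new}}$. We have $\reg(y_{\mathrm{old}})\subseteq\reg(x)$ and
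\[
y_{\mathrm{old}}(a_h)=x(a_h)\Big(M_k-\sum_{i=1}^{2t+1}(-1)^{i+1}N_{ih}\Big).
\]
If $h$ is odd, the number of terms with $i<h$ is even, and so is the number with $i>h$. These terms cancel by (iv), so $y_{\mathrm{old}}(a_h)=0$. Thus $y_{\mathrm{old}}$ has size at most $s-t$.

By (iii), each $\New_{v_{ij}}(x)$ is congruent modulo $W$ to a vector at $c_k$ with register values in $\reg(\New_{v_{1j}}(x))$. The difference is pure of size at most $2n$, so it lies in $W^s$. Hence $y_{\mathrm{new}}$ is congruent modulo $W^s$ to a vector at $c_k$ of size at most $n(1+|E|)\leq t$.

It follows that $y$ is congruent modulo $W^s$ to a pure vector of size at most $s$. That vector is in $W$, so $y\in W^s$. By the definition of $y$, the vector $xu_k$ is then a linear combination of images of vectors of $W^s$ under words shorter than $k$. Applying the remaining $\ell-k$ letters of $w$ gives $xw\in U$.
\end{proof}

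Choose $s$ as in Claim~\ref{clm:shorten}, and at least the size of $x_0$. The equivariant space $U\subseteq W$ contains $x_0$ and is closed under letters, so $U=W$. By Lemma~\ref{lem:small}, $W^s$ is orbit-finitely spanned. So is $U$, because the words shorter than $\ell$ form an orbit-finite set. This proves Lemma~\ref{lem:narrow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
The difference of two layered automata is layered. It is tame by Lemma~\ref{lem:narrow} and repeated use of Lemma~\ref{lem:layers}, so Lemma~\ref{lem:algorithm} applies. The algorithm does not need to be given the layers.
\end{proof}

\section{Application to orbit-finitely spanned automata}\label{sec:spanned}

An \emph{orbit-finitely spanned automaton}~\cite[Sec.~7]{bfkm} has an orbit-finite alphabet, an orbit-finitely spanned state space $V$, a linear map on $V$ for each letter, an initial vector, and a linear output map. We again take all of this to be equivariant.

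We present such an automaton by an orbit-finite family of generators of $V$, together with formulas. These give the initial vector and the output on each generator. For each generator and letter, they also define a nonempty set of linear combinations of generators, each equal to the image. The output on any word can be computed from this presentation.

In this model there is no need to choose a particular branch of a point, so keys can be dropped.

\begin{theorem}\label{thm:spanned}
There is an effective structure $\mathbb B$, homogeneous in a finite relational signature, such that for every field, equivalence of orbit-finitely spanned automata over $\mathbb B$ is undecidable.
\end{theorem}
\begin{proof}
Omit keys, stamps and $\br$ from Definition~\ref{def:system}. The proofs of Section~\ref{sec:atoms} still apply, and give an effective Fra\"iss\'e limit $\mathbb B$. A tuple now generates only itself and the coordinates of its splits, so each generated level depends on at most two entries. A bit involves one point and two levels. Hence the orbit of a tuple is determined by the orbits of its subtuples of length five, with repetitions allowed. Thus $\mathbb B$ is homogeneous in the signature that has one relation for each orbit of $\mathbb B^5$.

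For every point $x$ and position $d$ of $\mathbb B$, there is a point $x'$ with $\spl(x,x')=d$. Indeed, such a point can be added to any finite substructure containing $x$ and $d$ by flipping one bit.

Fix a two-counter machine. Let $\Omega$ consist of a start symbol and all triples $(j,\bar t_1,\bar t_2)$, where $j$ is an instruction and $\bar t_1,\bar t_2$ are chains with a common bottom. The \emph{view} of a triple is the tuple $(j,o,p_1,p_2)$ of its instruction, bottom and tops.

There are two kinds of letters. A level $o$ maps the start symbol to the triple with the first instruction and both chains equal to $(o)$. A pair of views $(\gamma,\gamma')$ that one instruction allows, as in Section~\ref{sec:undec}, performs the honest step from triples with view $\gamma$ to triples with view $\gamma'$. Each letter is a partial injection of $\Omega$. It therefore acts linearly on functions $\Omega\to\field$, by moving values along the injection and putting $0$ outside its range.

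For a view $\gamma$ and points $\bar x=(x_1,y_1,x_2,y_2)$, with $x_i\in X_+$ and $y_i\in X_-$, define
\[
\phi_{\gamma,\bar x}(j,\bar t_1,\bar t_2)=x_1[\bar t_1]\,y_1[\bar t_1]\,x_2[\bar t_2]\,y_2[\bar t_2]
\]
on triples with view $\gamma$, and let $\phi_{\gamma,\bar x}$ be $0$ elsewhere. Let $V$ be spanned by these functions and by the indicator of the start symbol, which is the initial vector. This is an orbit-finite family of generators.

The space $V$ is closed under letters. A level maps the initial vector to $\phi_{\gamma,\bar x}$, for the initial view $\gamma$ and any $\bar x$. A letter $(\gamma,\gamma')$ maps $\phi_{\gamma,\bar x}$ to:
\begin{itemize}
\item $\phi_{\gamma',\bar x}$, for a zero branch;
\item $x_i[p,q]\,y_i[p,q]\,\phi_{\gamma',\bar x}$, for a decrement of counter $i$ from top $p$ to top $q$;
\item the signed sum of four generators given by Lemma~\ref{lem:push}, for an increment from top $q$ to top $p$, using any points that split from $x_i$ and $y_i$ at $(p,q)$.
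\end{itemize}
All other images of generators are $0$.

The output map sums the values of a function on the halting triples whose chains have height $0$. Each generator is nonzero on at most one such triple, so the sum is finite. This presentation is computable from the machine. After any word, the state is either $0$ or the indicator of the element of $\Omega$ reached by honest steps. Hence some output is nonzero exactly when the machine halts with both counters zero.
\end{proof}

\end{document}
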